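# Interference-free cloning of several originals and the size of the copying machine

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine when optimal universal $N\to M$ cloning of $d$-level systems is possible without interference. For the effective map of originals and copies it is always possible. If the copying machine is included, a finite machine reaches the optimum if and only if $N=1$. For $N\ge2$ the optimum is approached as the machine dimension $D$ grows, at a rate that changes at $M=2N$. For $M\ge 2N$ the fidelity deficit lies between two inverse powers of $D$. For $M<2N$ it equals $(\pi^2\kappa+o(1))/\ln^2D$, with an explicit constant $\kappa>0$. The only exception is qubit cloning with $N$ odd and $M=2N-1$, which belongs to the first class.

## I. Introduction

An unknown quantum state cannot be copied exactly [1], but it can be copied approximately. Bužek and Hillery produced two copies of a qubit with fidelity $5/6$ [2]. Gisin and Massar treated $N$ originals and $M>N$ copies [3], and Werner extended the construction to qudits of any dimension $d\ge2$ [4]. Keyl and Werner proved that this cloner is the unique optimal one when the copies are tested individually [5]. Its fidelity is

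$$F_{\rm opt}=\frac NM+\frac{(M-N)(N+1)}{M(N+d)}.\tag{1}$$

Which quantum resources does this performance require? Using the interference measure of Braun and Georgeot [6], Roubert and Braun showed that optimal $1\to2$ qubit cloning needs no interference in the effective two-qubit map [7]. They asked whether this persists for higher dimensions and more copies. They also asked what happens when the copying machine is included, and suggested that its dimension might then matter.

Existing cloning networks settle some cases with one original. Optimal $1\to2$ and $1\to M$ qubit cloners can be built from CNOT gates acting on a prepared machine state [8, 9]. Symmetric and asymmetric $1\to2$ qudit cloners can be built in the same way from controlled shifts [10]. Such gates only permute basis states, so they produce no interference. Maruyama and Knight proposed the same layout for several originals [11], and we return to their proposal in Sec. VI. The layout is known to be restrictive: no machine state allows it to implement a Hadamard gate [12].

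Here we answer both questions of Ref. [7] for all $d$, $N$ and $M$. For the effective map the answer is simple: every attainable list of average clone fidelities, symmetric or not, is attained with zero interference.

Our main result concerns the complete interaction. Let $F$ be the fidelity averaged over the clones and over pure input states. Let $\delta(D)$ be the infimum of $F_{\rm opt}-F$ over all interference-free unitaries acting on the originals and a machine of dimension at most $D$. The machine includes the blank copies and starts in any state independent of the input. Put

$$R=M-N,\qquad R_*=\begin{cases}N,&d\ge3,\\ 2\lfloor N/2\rfloor,&d=2.\end{cases}$$

We prove the following.

**(a)** If $N=1$, then $\delta(D)=0$ for $D\ge d^{2M}$. Every covariant $1\to M$ cloner, including the asymmetric ones, is realized exactly with such a machine.

**(b)** If $N\ge2$ and $R\ge R_*$, there are constants $c,C,\beta>0$ such that

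$$c\,D^{-(R-1)/(R+1)}\le\delta(D)\le C\,D^{-\beta}.\tag{2}$$

**(c)** If $R<R_*$, then as $D\to\infty$

$$\delta(D)=\frac{\pi^2\kappa+o(1)}{\ln^2D},\tag{3}$$

where $\kappa>0$ is the finite quadratic minimum in Eq. (10).

Our machines rearrange a long list of amplitudes, an idea taken from entanglement embezzlement [13, 14] and its analogue for coherence [15]. The sine profile behind the factor $\pi^2$ is familiar from optimal quantum clocks [16].

As in Refs. [8–12], the machine may start in a superposition. Its preparation does not involve the originals and is not counted. Throughout, $d,N,M$ are fixed, and $c,C$ denote positive constants that may depend on them.

## II. Interference measure

Let a channel act in the computational basis as $\rho'_{ij}=\sum_{k,l}P_{ij,kl}\rho_{kl}$. Its interference is [6]

$$\mathcal I(P)=\sum_i\sum_{k\ne l}|P_{ii,kl}|^2 .$$

It vanishes exactly when the adjoint channel maps every $|i\rangle\langle i|$ to a diagonal operator. Such channels are also called detection-incoherent [17].

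For a unitary, $\mathcal I=\sum_k(1-\sum_i|U_{ik}|^4)$. Thus an interference-free unitary is a permutation of basis states multiplied by phases. This class contains all circuits of CNOT, Toffoli and diagonal gates.

## III. Quantum cloning in terms of Kraus operators

### A. Fidelity

Input and output basis states are strings $x$ and $y$ of lengths $N$ and $M$. The *type* of a string is its vector of letter counts. We write $n$ for types of length $N$, $k$ for types of length $R$, and $\mathbf e_a$ for the type of the single letter $a$. There are $Z_n=N!/n!$ strings of type $n$, where $n!=\prod_an_a!$, and likewise for other lengths. Their normalized sums $|n\rangle$ form a basis of the symmetric subspace $\mathcal S$, of dimension $d_N$.

Define

$$b(n,k)=\frac{(n+k)!}{n!},\qquad p(k|n)=\frac{R!}{k!}\,\frac{b(n,k)}{(N+d)(N+d+1)\cdots(M+d-1)}.$$

The number $p(k|n)$ is the probability of drawing the colours $k$ in $R$ draws from a Pólya urn that starts with $n_a+1$ balls of colour $a$. In the occupation-number basis [18], Werner's cloner has the mutually orthogonal Kraus operators

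$$W_k|n\rangle=\sqrt{p(k|n)}\,|n+k\rangle .$$

For an operator $L$ from $\mathcal S$ to $M$ qudits, write $L[y,n]=\langle y|L|n\rangle$. If $y$ has type $n+k$, then $Z_nW_k[y,n]^2=e^{-s(n,k)}$, where

$$s(n,k)=\ln\frac{Z_{n+k}}{Z_n\,p(k|n)}=-2\ln b(n,k)+\text{const}_k .\tag{4}$$

All other entries of $W_k$ vanish.

Let $J_{aa'}$ be the sum of $|a\rangle\langle a'|$ over all qudits of a register. The average of $|\psi\rangle\langle\psi|^{\otimes(N+1)}$ is the normalized symmetric projector. Hence a channel with Kraus operators $L_j$ has $F=\sum_j\langle L_j,\Omega L_j\rangle$, in the Hilbert–Schmidt product, with

$$\Omega L=\frac1{(N+d)d_N}\Big(L+\frac1M\sum_{a,a'}J_{aa'}LJ_{a'a}\Big).\tag{5}$$

Let $\Omega_{\max}$ be the largest eigenvalue of $\Omega$, and put $H=\Omega_{\max}-\Omega\ge0$.

We use Theorem 1 of Ref. [5]. It states that Werner's cloner is the only channel on $\mathcal S$ that minimizes the largest trace distance between a single clone and the input $\psi$, and that the minimum is $1-F_{\rm opt}$.

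The space $\ker H$ is invariant under $U(d)$ and under permutations of the clones. By Schur's lemma, a rescaled orthonormal basis of it is a set of Kraus operators for a covariant symmetric channel. This channel has the largest possible $F$, and its trace distance from $\psi$ is $1-F$. It must therefore be Werner's cloner. Since $\sum_j\|L_j\|^2=d_N$ for every channel, we obtain

$$F_{\rm opt}-F=\sum_j\langle L_j,HL_j\rangle,\qquad\ker H={\rm span}\{W_k\}.\tag{6}$$

In particular, $\langle L,HL\rangle$ lies between two constant multiples of the squared distance from $L$ to $\ker H$.

### B. Effective propagation

Averaging a cloner over $U(d)$ makes it covariant and preserves the average fidelity of each clone. Let $\mathcal T$ be such a covariant channel on $\mathcal S$. The operator $\mathcal T^\dagger(|y\rangle\langle y|)$ commutes with all diagonal unitaries, so it is diagonal in the basis $|n\rangle$.

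For each $n$, choose an orthonormal basis $|n,l\rangle$ of the span of the strings of type $n$, with $|n,0\rangle=|n\rangle$. The Kraus operators $\sum_n|n\rangle\langle n,l|$, with nonexistent terms omitted, define a channel $\mathcal A$ from $N$ qudits to $\mathcal S$. It acts as the identity on $\mathcal S$. Its adjoint maps $|n\rangle\langle n|$ to the projector onto all strings of type $n$, which is diagonal.

Now discard the blanks, apply $\mathcal A$, and apply $\mathcal T$. The resulting $M$-qudit channel has zero interference and agrees with $\mathcal T$ on every input $\psi^{\otimes N}$. This proves the statement about effective maps.

### C. Propagation including the machine

Since $F$ is linear in the machine state, we may take that state to be pure, $|\mu\rangle=\sum_i\mu_i|i\rangle$. An interference-free unitary sends each basis state $|x\rangle|i\rangle$ to a different $|y\rangle|j\rangle$, up to a phase. Here $j$ labels the discarded part of the machine. The Kraus operators $L_j$ on $\mathcal S$ therefore have two properties.

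**(P1)** Each row $y$ of each $L_j$ has at most one nonzero entry.

**(P2)** For each $n$, the nonzero numbers $Z_n|L_j[y,n]|^2$, listed over all $j$ and $y$, are the nonzero $|\mu_i|^2$, each repeated $Z_n$ times.

### D. The threshold

By (P2), the mean logarithm of the squared amplitudes must be the same for all input types. For Werner's cloner the relevant function is

$$S(n)=\sum_kp(k|n)\,s(n,k).$$

We show that its dependence on $n$ can be compensated by constants attached to the Kraus operators exactly when $R\ge R_*$.

The functions $b(\cdot,k)$ with $k$ of length at most $R$ have leading monomials $\prod_an_a^{k_a}$. They therefore span the space $\mathcal P_R$ of polynomials in $n$ of degree at most $R$. The identity

$$\sum_ab(n,k+\mathbf e_a)=(N+d+|k|)\,b(n,k)$$

shows that those of length exactly $R$ suffice. Polynomials of degree at most $N$ in $d-1$ coordinates interpolate uniquely on the set of types. Hence the $p(k|\cdot)$ span $\mathcal P_R$, span all functions if $R\ge N$, and are linearly independent if $R\le N$.

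For $d=2$ and odd $N$, a function invariant under exchange of the two letters has an interpolating polynomial that is even in $n_1-N/2$. Its degree is thus at most $N-1$. Averaging coefficients over relabellings of the letters gives:

**(T1)** If $R\ge R_*$, every relabelling-invariant function of $n$ is a combination of the $p(k|\cdot)$ with relabelling-invariant coefficients.

The converse that we need is:

**(T2)** If $R<R_*$, then $S\notin\mathcal P_R$.

To prove (T2), follow one colour of the urn, with $z$ balls out of $T$. One draw acts on functions of $z$ as

$$(P_Tf)(z)=f(z)+\frac zT\Delta f(z),$$

where $\Delta$ is the forward difference. Drawing this colour adds $\ln z$ to $\ln b$. By Eq. (4), modulo $\mathcal P_R$ we have $S(n)=-2\sum_a\gamma(n_a+1)$, where

$$\gamma=\sum_{r=0}^{R-1}\frac{P_TP_{T+1}\cdots P_{T+r-1}\,\ell}{T+r},\qquad \ell(z)=z\ln z,\quad T=N+d .$$

The discrete Leibniz rule gives

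$$\Delta^j(P_Tf)(z)=\Big(1-\frac zT\Big)\Delta^jf(z)+\frac{z+j}T\,\Delta^jf(z+1).$$

For $j\ge2$ we have $(-1)^j\Delta^j\ell>0$. By induction over the draws,

$$(-1)^j\Delta^j\gamma(z)>0\qquad(j\ge2,\ 1\le z\le T).\tag{7}$$

If $d\ge3$, start at $n=(0,1,N-1,0,\dots)$. Take one difference along $\mathbf e_1-\mathbf e_2$ and $R\le N-1$ differences along $\mathbf e_1-\mathbf e_3$. This annihilates $\mathcal P_R$ and maps $\sum_a\gamma(n_a+1)$ to $\Delta^{R+1}\gamma(1)\ne0$.

If $d=2$, take the difference of even order $j=R_*>R$ in $n_1$, starting at $n_1=0$. It annihilates $\mathcal P_R$ and gives $\Delta^j\gamma(1)+\Delta^j\gamma(N-j+1)>0$. This proves (T2).

To define $\kappa$, regard real functions $\xi_k(n)$ as diagonal operators on $\mathcal S$, and put

$$\mathcal E(\xi)=\sum_k\langle W_k\xi_k,HW_k\xi_k\rangle.\tag{8}$$

For fixed $k$, Eq. (5) shows that $\Omega$ acts on the span of the $|n+k\rangle\langle n|$ as a real symmetric matrix. Its off-diagonal entries connect $n$ to $n'=n+\mathbf e_a-\mathbf e_{a'}$. Such an entry, multiplied by $\sqrt{p(k|n)p(k|n')}$, equals $p(k|n)\,n_{a'}(n_a+k_a+1)/[M(N+d)d_N]$. Eliminating the diagonal entries with $HW_k=0$ gives

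$$\mathcal E(\xi)=\frac{1}{2M(N+d)d_N}\sum_{k,n}\sum_{a\ne a'}p(k|n)\,n_{a'}(n_a+k_a+1)\,[\xi_k(n')-\xi_k(n)]^2 .\tag{9}$$

We define

$$\kappa=\min\Big\{\mathcal E(\xi):\ \sum_kp(k|n)\,\xi_k(n)=S(n)\ \text{ for all }n\Big\}.\tag{10}$$

The form $\mathcal E$ vanishes only when every $\xi_k$ is constant. By (T2), $\kappa>0$ whenever $R<R_*$.

## IV. Optimization

We first prove the lower bounds on $\delta(D)$, which hold for every interference-free machine.

### A. Power-law bound

Let $N\ge2$ and $R\ge2$, which covers case (b). Put $\nu=1+1/R$ and

$$X_n=Z_n^{1/2-1/\nu}\Big(\sum_{j,y}|L_j[y,n]|^\nu\Big)^{1/\nu}.$$

By (P2), all $X_n$ equal $\|\mu\|_\nu\ge1$.

Define $X_n^0$ in the same way from the projections $\sum_k\alpha_{jk}W_k$ of the $L_j$ onto $\ker H$. The sum over $j,y$ has at most $CD$ terms. Hölder's inequality and Eq. (6) give

$$|X_n-X_n^0|\le C\,D^{1/\nu-1/2}(F_{\rm opt}-F)^{1/2}.\tag{11}$$

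Different $W_k$ have no nonzero entry in common. Inserting their entries, we find

$$Y(n):=(X_n^0)^\nu=\sum_kf_k\,b(n,k)^{1/R},$$

where $f_k\ge0$ is a constant multiple of $\sum_j|\alpha_{jk}|^\nu$.

For $a\ne a'$, consider the types $n^\theta=(N-\theta)\mathbf e_a+\theta\mathbf e_{a'}$ with $\theta=0,1,2$. On this line $b^{1/R}$ is the geometric mean of $R$ positive affine functions, so it is concave. It is strictly concave if $k_a>0$, because the factor $N-\theta+1$ is proportional to none of the other $R-1\ge1$ factors. Every $k$ has a nonzero component, so

$$\sum_{a\ne a'}\big[2Y(n^1)-Y(n^0)-Y(n^2)\big]\ge c\sum_kf_k\ge c'\max_nY(n).$$

It follows that $\max_nX_n^0-\min_nX_n^0\ge c\max_nX_n^0$. Since the $X_n$ are equal and at least $1$, some $|X_n-X^0_n|$ exceeds a positive constant. With $2/\nu-1=(R-1)/(R+1)$, Eq. (11) gives the lower bound in Eq. (2).

### B. Logarithmic bound

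Let $R<R_*$, so that $R<N$, and let $\xi$ minimize Eq. (10). Write $HW_k\xi_k=W_ku_k$. Stationarity under the constraint forces $u_k(n)$ to be independent of $k$, and we call it $u(n)$. Using $HW_k=0$ and the constraint, we have

$$HW_k\xi_k=W_ku,\qquad\sum_np(k|n)u(n)=0,\qquad\sum_nu(n)S(n)=\kappa .\tag{12}$$

Put $\kappa_k=\langle W_k\xi_k,HW_k\xi_k\rangle$. Since the $p(k|\cdot)$ are linearly independent, there are functions $v,w$ with

$$\sum_np(k|n)v(n)=\sum_np(k|n)u(n)s(n,k),\qquad\sum_np(k|n)w(n)=\kappa_k .\tag{13}$$

Summing over $k$ gives $\sum_nu=0$ and $\sum_nv=\sum_nw=\kappa$.

Let $\varphi$ be a real function on $\mathbb R$ with $|\varphi|\le\varepsilon$, $|\varphi'|\le\varepsilon^2$ and $|\varphi''|\le\varepsilon^3$, where $\varepsilon$ is small. Define

$$\Phi_n=-u(n)\varphi+v(n)\varphi'+w(n)\varphi^2,\qquad\Psi(L)=\sum_{y,n}|L[y,n]|^2\,\Phi_n\big(-\ln(Z_n|L[y,n]|^2)\big),$$

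with zero entries omitted. We claim that every $L$ satisfying (P1) obeys

$$\langle L,HL\rangle+\Psi(L)\ge-C\varepsilon^3\|L\|^2 .\tag{14}$$

Since $|\Psi(L)|\le C_1\varepsilon\|L\|^2$, we may assume $\langle L,HL\rangle<C_1\varepsilon\|L\|^2$. Write $L=\sum_k\alpha_kW_k+L^\perp$ with $L^\perp\perp\ker H$, and let $k$ maximize $|\alpha_k|$.

For any $k'\ne k$ there is a type $m$ of length $M$ with $m\ge k$ and $m\ge k'$ componentwise, because $2R\le M$. In a row of type $m$, (P1) forces one of the entries in columns $m-k$ and $m-k'$ to vanish. Hence $|\alpha_{k'}|\le C\|L^\perp\|$. We can therefore write

$$L=\alpha_k(W_k+E),\qquad E\perp W_k,\qquad\|E\|^2\le C\langle E,HE\rangle=O(\varepsilon).\tag{15}$$

Put $\tau=-\ln|\alpha_k|^2$. On the support of $W_k$, the argument of $\Phi_n$ is $\tau+s(n,k)+O(\|E\|)$. Its value there is

$$\Phi_n(\tau)-\varphi'(\tau)u(n)s(n,k)+O(\varepsilon^3+\varepsilon^2\|E\|).$$

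The other entries contribute $O(\varepsilon\|E\|^2)$ to $\Psi(L)/|\alpha_k|^2$. By Eqs. (12) and (13), the terms $\varphi\sum_np\,u$ and those containing $\varphi'$ drop out, leaving

$$\frac{\Psi(L)}{|\alpha_k|^2}=\varphi(\tau)^2\kappa_k-2\varphi(\tau)\,{\rm Re}\langle HW_k\xi_k,E\rangle+O(\varepsilon^3+\varepsilon^2\|E\|+\varepsilon\|E\|^2).$$

Adding $\langle E,HE\rangle$ completes the square

$$Q=\big\|H^{1/2}\big(E-\varphi(\tau)W_k\xi_k\big)\big\|^2 .$$

By Eq. (15), $\|E\|^2\le C(Q+\varepsilon^2)$, so the remainder is $O(\varepsilon^3+\varepsilon Q)$. The left side of Eq. (14) is thus at least $|\alpha_k|^2[(1-C\varepsilon)Q-C\varepsilon^3]$, which proves the claim.

Sum Eq. (14) over the Kraus operators, and use (P2) together with $\sum_n\Phi_n=\kappa(\varphi'+\varphi^2)$. With $t_i=-\ln|\mu_i|^2\ge0$, this gives

$$F_{\rm opt}-F\ge-\kappa\sum_i|\mu_i|^2(\varphi'+\varphi^2)(t_i)-C\varepsilon^3 .\tag{16}$$

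We choose $\varphi$ as in the Riccati proof of Wirtinger's inequality. Fix a small $\eta>0$ and a smooth, compactly supported $\chi$ that equals $\cot$ on $[\eta,\pi-\eta]$. Put

$$\Lambda=(1+\eta)\ln D,\qquad\omega=(\pi-2\eta)/\Lambda,\qquad\varphi(t)=\omega\,\chi(\eta+\omega t).$$

Then $\varepsilon=O(\omega)$, and $\varphi'+\varphi^2=-\omega^2$ on $[0,\Lambda]$. The amplitudes with $t_i>\Lambda$ have total weight at most $De^{-\Lambda}=D^{-\eta}$. Equation (16) gives $\delta(D)\ge\kappa\omega^2(1-o(1))$. Letting $\eta\to0$ proves the lower bound in Eq. (3).

## V. Interference-free machines

### A. One original

Let $N=1$, and let $\Gamma$ be the Choi matrix of a covariant cloner. A dilation of the cloner is

$$V|x\rangle=\sum_{y,y',x'}\langle y,x|\sqrt\Gamma|y',x'\rangle\;|y\rangle|y',x'\rangle .$$

The matrix $\sqrt\Gamma$ commutes with $g^{\otimes M}\otimes\bar g$ for all $g\in U(d)$. Taking $g$ diagonal shows that a nonzero coefficient requires

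$${\rm type}(y)-\mathbf e_x={\rm type}(y')-\mathbf e_{x'} .$$

The $d$ vectors $V|x\rangle$ therefore have disjoint supports. Taking $g$ to be a permutation matrix shows that they all have the same list of nonzero amplitudes. This list has at most $d^{2M+1}/d=d^{2M}$ entries.

Use this list as $\mu$, and send $|x\rangle|i\rangle$ to the position of the $i$th entry in $V|x\rangle$. This map is injective and extends to a permutation, which proves (a).

### B. A family of permutations

For several originals, label the discarded machine states by $(k,r,l)$, with $r\ge1$ and $1\le l\le N!$. Call the basis states $|y\rangle|k,r,l\rangle$ *slots*.

For fixed $k,r,n$, there are $N!Z_{n+k}$ slots with $y$ of type $n+k$. Divide them equally among the $Z_n$ strings $x$ of type $n$. In each group $(k,r)$, such a string then owns the integer number

$$B(n,k)=N!\,Z_{n+k}/Z_n=N!\,p(k|n)\,e^{s(n,k)}$$

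of slots. Different strings own different slots.

Order the slots of each $x$ so that $r$ is nondecreasing for fixed $k$. For $i\le I$, send $|x\rangle|i\rangle$ to the $i$th slot of $x$. Only labels $r\le I$ occur, so this injection extends to a permutation with a machine of dimension at most $CI$.

If all slots of group $(k,r)$ belonging to type $n$ receive the amplitude $e^{-s(n,k)/2}\xi(n)$, the corresponding Kraus operators are $W_k\xi$. It remains to choose $\mu$ and the orderings.

### C. Below the threshold

Let $\xi$ minimize Eq. (10), and put $\zeta_k(n)=\xi_k(n)-s(n,k)$. Then $\sum_kp(k|n)\zeta_k(n)=0$.

Choose real smooth functions $f,\chi$ with compact support in $(0,1)$ and $\int f^2=1$. With $\Lambda=\ln I$, take

$$\mu_i=m(i),\qquad m(z)=(\Lambda z)^{-1/2}f(\ln z/\Lambda).$$

The norm of $\mu$ tends to $1$ as $I\to\infty$. Define

$$\Theta_{k,n}(z)=p(k|n)\,z\,\Big[1+\frac2\Lambda\,\zeta_k(n)\,\chi(\ln z/\Lambda)\Big].$$

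For large $\Lambda$ these functions are increasing, and $\sum_k\Theta_{k,n}(z)=z$.

For $x$ of type $n$, assign to its slots in group $(k,r)$ the value $z$ that solves $\Theta_{k,n}(z)=rB(n,k)$. Order the slots by this value. The number of slots with value at most $z$ is

$$\sum_kB(n,k)\,\lfloor\Theta_{k,n}(z)/B(n,k)\rfloor=z+O(1).$$

A slot with value $z$ therefore receives the amplitude $m(z+O(1))$.

Put $\rho=N!\,r$ and $\theta=\ln\rho/\Lambda$. The equation for $z$ gives

$$\ln z=\ln\rho+s(n,k)-\frac2\Lambda\zeta_k(n)\chi(\theta)+O(\Lambda^{-2}).$$

Nonzero amplitudes occur only for $\theta$ in a fixed compact subinterval of $(0,1)$. There $z$ is at least a positive power of $I$, so the shift by $O(1)$ is absorbed in the remainder below. Expanding $m(z)$, we obtain

$$L_{k,r,l}=\frac1{\sqrt{\Lambda\rho}}\Big[fW_k+\frac1\Lambda W_k\big(f'\xi_k+(\chi f-f')\zeta_k\big)+O(\Lambda^{-2})\Big],$$

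with $f$, $f'$ and $\chi$ evaluated at $\theta$.

The first term lies in $\ker H$. The sum over $r$ and $l$ with weight $1/(\Lambda\rho)$ converges to an integral over $\theta$. Equation (6) and the triangle inequality give

$$\limsup_{I\to\infty}\ \Lambda\sqrt{F_{\rm opt}-F}\le\sqrt\kappa\,\|f'\|_2+C\|\chi f-f'\|_2 .$$

Choose $f$ positive on an interval, zero outside it, and approximating $\sqrt2\sin\pi\theta$ so that $\|f'\|_2$ is arbitrarily close to $\pi$. Then take $\chi$ to be $f'/f$ times a cutoff inside that interval, which makes the second term arbitrarily small. Taking $I$ proportional to $D$ completes the proof of (c).

### D. Above the threshold

For $R\ge R_*$ we can balance the whole distribution of amplitudes. Work in the commutative ring of finitely supported signed measures on $\mathbb R$, with convolution as product. Write $[t]$ for the unit mass at $t$. We first construct elements $q$ and $q_k$, all of total mass $1$, such that

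$$\sum_kp(k|n)\,[s(n,k)]*q_k=q\qquad\text{for every }n.\tag{17}$$

Take $q_k$ constant on relabelling orbits. Then Eq. (17) reads $A\mathbf q=q\mathbf 1$, where the rows and columns of $A$ correspond to orbits of $n$ and of $k$.

Let $A_0$ be the real matrix of total masses of the entries of $A$. It satisfies $A_0\mathbf 1=\mathbf 1$, and by (T1) it has a right inverse $K$. Put

$$q=\det(AK),\qquad\mathbf q=q\mathbf 1+K\,{\rm adj}(AK)\,(\mathbf 1-A\mathbf 1).$$

Then $A\mathbf q=qA\mathbf 1+q(\mathbf 1-A\mathbf 1)=q\mathbf 1$. Total mass is a ring homomorphism, so $q$ and all $q_k$ have mass $1$.

These measures may have negative parts, which we remove by smoothing. Let $h(t)=e^{-\lambda|t-t_0|}$, and put $g=q*h$ and $g_k=q_k*h$. We have $|h(t-t')/h(t)-1|\le e^{\lambda|t'|}-1$. A sufficiently small $\lambda\in(0,\frac12]$, independent of $t_0$, therefore ensures that $g$ and all $g_k$ lie between $h/2$ and $2h$.

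Define the increasing functions

$$G(t)=\int_{-\infty}^te^{t'}g(t')\,dt',\qquad G_k(t)=\frac1{N!}\int_{-\infty}^te^{t'}g_k(t')\,dt'.$$

Equation (17) becomes

$$\sum_kB(n,k)\,G_k\big(t-s(n,k)\big)=G(t).\tag{18}$$

Define $t_{k,r}$ by $G_k(t_{k,r})=r$. Give each slot of group $(k,r)$ belonging to type $n$ the *ideal* amplitude $e^{-[t_{k,r}+s(n,k)]/2}$. The corresponding ideal Kraus operators $e^{-t_{k,r}/2}W_k$ lie in $\ker H$.

Order the slots of $x$ by decreasing ideal amplitude $m_i^x$. By Eq. (18), the number of these amplitudes that are at least $e^{-t/2}$ lies in $(G(t)-B_0,G(t)]$, where $B_0=\max_n\sum_kB(n,k)$.

Now define $t_i$ by $G(t_i)=i$ for $i\ge1$, and put $m_i=e^{-t_i/2}$. Then $m_{i+B_0}\le m_i^x\le m_i$, so

$$\sum_i(m_i-m_i^x)^2\le\sum_i(m_i^2-m_{i+B_0}^2)\le B_0m_1^2\le2B_0\,e^{-\lambda t_0/2}.$$

The last step uses $G(t)\le2e^{(1+\lambda)t-\lambda t_0}$ at $t=t_1$.

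Take $\mu_i=m_i$ for $i\le I=\lceil G(2t_0)\rceil\le2e^{2t_0}+1$. The omitted weight is

$$\sum_{i>I}m_i^2\le\int_{2t_0}^\infty g\le\frac2\lambda\,e^{-\lambda t_0}.$$

For large $t_0$, the retained weight is at least $\int_{t_0}^{2t_0}g\ge c$, so normalizing $\mu$ costs only a constant factor.

The actual Kraus operators thus lie within total squared distance $Ce^{-\lambda t_0/2}$ of $\ker H$, and the machine has dimension at most $Ce^{2t_0}$. Equation (6) gives the upper bound in Eq. (2) with $\beta=\lambda/4$. This completes the proof of (b).

## VI. Comparison with known cloning networks

The networks of Refs. [8–10] are instances of (a). They use smaller machines than our general bound and come with explicit gate sequences.

Maruyama and Knight state that a preparation stage followed by a permutation stage also works for $N=2$, and for further cases that satisfy a counting condition [11]. For a second stage that only permutes basis states, (b) and (c) exclude exact optimality whenever $N\ge2$.

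The obstruction can be seen directly for $2\to4$ qubit cloning. By Eq. (6), an optimal machine would map $|n\rangle|\mu\rangle$ to $\sum_kW_k|n\rangle\otimes|\phi_k\rangle$ for some machine vectors $\phi_k$. Let $\mu$ have $r$ nonzero amplitudes, and let $\phi_k$ have $r_k$, where $k=0,1,2$ counts the added ones. Permutations preserve the number of nonzero amplitudes. The inputs $|00\rangle$, $|11\rangle$ and $|01\rangle+|10\rangle$ therefore require

$$r=r_0+4r_1+6r_2,\qquad r=6r_0+4r_1+r_2,\qquad2r=4r_0+6r_1+4r_2 .$$

Adding the first two equations contradicts the third.

The smallest instance of (c) is $2\to3$ qubit cloning, with $F_{\rm opt}=11/12$. Label $n$ by its number of ones. Then $S(0)=S(2)$ and $S(1)-S(0)=\frac12\ln\frac{27}{16}$.

By symmetry and convexity, we may take $\xi_0(n)=\xi_1(2-n)$. Let $g_1,g_2$ be the two successive increments of $\xi_1$. Equations (9) and (10) reduce to

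$$\kappa=\min\Big\{\tfrac1{18}\big(g_1^2+\tfrac32g_2^2\big):\ g_1-3g_2=2\ln\tfrac{27}{16}\Big\}=\frac2{63}\ln^2\frac{27}{16}.$$

The best interference-free machine of dimension at most $D$ therefore has

$$F=\frac{11}{12}-\Big(\frac{2\pi^2}{63}\ln^2\frac{27}{16}+o(1)\Big)\frac1{\ln^2D}.$$

For $2\to4$ cloning, in contrast, the deficit decays as a power of $D$.

## VII. Conclusion

The effective map of an optimal universal cloner never needs interference, so the result of Roubert and Braun extends to all dimensions and copy numbers. The complete interaction behaves differently. With one original, a finite interference-free machine is exactly optimal. With two or more originals, no such machine is.

The cost of approaching the optimum depends on whether the number of copies at least doubles, apart from the qubit exception $M=2N-1$ with $N$ odd. At or above the threshold, a deficit $\epsilon$ requires $\Theta(\log(1/\epsilon))$ machine qubits. Below it, the minimal dimension satisfies $\ln D\sim\pi\sqrt{\kappa/\epsilon}$.

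We have not determined the exact exponent in Eq. (2), nor the number of elementary gates needed for the permutations of Sec. V.
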